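\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathrm H}
\newcommand{\BB}{\mathrm B}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1} (\textit{#2})\textbf{.}\par\nopagebreak\noindent}

\title[Stability for the surface diffusion flow of flat sets]{Stability for the Surface Diffusion Flow of Reifenberg Flat Sets}
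\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth equilibria of the surface diffusion flow in a flat torus $\T^n$, $n\geq2$, are dynamically stable: they are exactly the local minimizers of the Area functional under the volume constraints preserved by the flow. No nondegeneracy is required. The initial set only has to be close to the minimizer in measure and Reifenberg flat, with a dimensional constant, below a fixed scale. Its boundary need not be a graph, nor have finite area. If the minimizer is strictly stable, the flow converges exponentially fast to one of its translates. This was known for normal graphs small in $C^{1,1}$; it now holds for graphs small in the Lipschitz norm, or in the scale--critical spaces $W^{2,n-1}$ and $B^1_{\infty,\infty}$. Two examples show that the flatness assumption cannot be omitted.
\end{abstract}

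\maketitle
\tableofcontents

\section{Introduction}

Let $\T^n$ be a flat torus of dimension $n\geq2$ and $M$ a closed $(n-1)$--dimensional manifold. A smooth family of two--sided immersions $\varphi_t:M\to\T^n$ moves by \emph{surface diffusion} if
\begin{equation}\label{sdf}
\frac{\pa\varphi_t}{\pa t}=(\Delta\HH)\nu\,,
\end{equation}
where $\nu$ is a unit normal, $\HH$ the mean curvature and $\Delta$ the Laplace--Beltrami operator. This law goes back to Mullins' description of mass transport along the surface of a crystal~\cite{Mul}. It decreases the area and, when the hypersurfaces bound sets, it preserves their volume. The equation is of fourth order, so no maximum principle is available. An embedded hypersurface can cross itself~\cite{GI,MS}, and Wheeler~\cite{Wh2} has recently constructed closed surfaces whose curvature blows up in finite time.

For smooth data, the local theory is due to Escher, Mayer and Simonett~\cite{EMS}. They work in $\R^n$, and their result carries over to the torus (see~\cite{DFM}).

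\begin{thm}\label{EMS}
Every smooth two--sided immersion $\varphi_0:M\to\T^n$ is the initial value of a unique smooth solution of~\eqref{sdf}, defined on a maximal interval $[0,T_{\max})$ with $T_{\max}>0$.
\end{thm}

Stability was first proved for circles and spheres~\cite{EG,EMS,Wh1}. Acerbi, Fusco, Julin and Morini~\cite{AFJM} then treated all the strictly stable critical sets $E$ of the volume--constrained Area functional in $\T^3$. Diana, Fusco and Mantegazza~\cite[Theorems~5.1 and~6.1]{DFM} obtained, in every dimension, global existence and exponential convergence to a translate of $E$. They assume that the initial boundary is a $C^1$--small normal graph on $\pa E$ and that
\begin{equation}\label{oldenergy}
\int_{\pa E_0}|\nabla^{n-2}\HH|^2+|\nabla\HH|^2\,d\mu
\end{equation}
is small. The strongest result we know for a general strictly stable set is by De~Gennaro, Diana, Kubin and Kubin~\cite{DDKK}, who need a graph small in $C^{1,1}$. Short time existence is known for $C^{1,\alpha}$ hypersurfaces, by LeCrone, Shao and Simonett~\cite{LSS}. Koch and Lamm~\cite{KL} solved the equation for entire graphs with small Lipschitz constant (see also~\cite{CHN}).

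Our aim is to remove the strict stability of $E$, the graph structure and every assumption on the curvature of the initial set. We prove the following.
\begin{itemize}
\item A smooth equilibrium is dynamically stable \emph{if and only if} it is a local minimizer. In that case it is enough that the initial set has the right volume, is close to it in measure and is Reifenberg flat. The flow then exists for all time and converges smoothly to a local minimizer. In the strictly stable case the limit is a translate of $E$ and the rate is exponential (Theorem~\ref{main}).
\item In particular, the assumption on~\eqref{oldenergy} can be deleted from the theorem of~\cite{DFM}. Smallness of the graph in $W^{s,p}$ also suffices whenever $s\geq1+(n-1)/p$, equality included (Corollary~\ref{norms}).
\item The flow is well posed for all sufficiently flat sets, even with fractal boundary (Theorem~\ref{short}).
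\item Without flatness, stability fails near every smooth set, for embeddings arbitrarily close to its boundary in $W^{s,p}$ with $s<1+(n-1)/p$. Near a lamella it fails even for uniformly Lipschitz graphs which tend to zero in every $C^{0,\alpha}$, $\alpha<1$ (Theorem~\ref{sharp}).
\end{itemize}

The short time theory follows the plan devised by Hershkovits~\cite{Her} for the mean curvature flow of Reifenberg sets: smooth approximation, scale--invariant curvature bounds, and an estimate on the separation of two flows. His proofs use the maximum principle. Here it is replaced by a comparison with the biharmonic heat equation (Lemma~\ref{compare}), and embeddedness needs a separate argument. The long time analysis uses the method of {\L}ojasiewicz and Simon~\cite{Sim}. It was applied to the Willmore flow in~\cite{CFS} and to double bubbles moving by surface diffusion in~\cite{GG}; a sharp inequality of this type is also the main tool of~\cite{DDKK}.

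\section{Preliminaries}

We write $\BB$ for the second fundamental form, with $\HH=\operatorname{tr}\BB$ positive on spheres for the outer normal, and
$$
|\BB|_m=\sum_{k=0}^m|\nabla^k\BB|\,.
$$
The Hausdorff distance is $d_H$, the ball of $\R^n$ with center $x$ and radius $r$ is $B_r(x)$, and $D_r$ is the ball of $\R^{n-1}$ centered at the origin. All the sets we evolve are closed and different from $\emptyset$ and $\T^n$. A set is \emph{smooth} if it is a smooth $n$--dimensional submanifold with boundary.

\smallskip
{\em In local arguments, sets and hypersurfaces are identified with their periodic lifts to $\R^n$. The rescaling $(x,t)\mapsto(x/\rho,t/\rho^4)$ preserves~\eqref{sdf} and only changes the lattice. In this section and in Section~\ref{sec4}, constants depend only on $n$ and on the indicated parameters, and $C$ may change from line to line.}
\smallskip

If $|\BB|\leq b$ on a complete immersed hypersurface, its unit speed geodesics have curvature at most $b$ in $\R^n$. Hence
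\begin{equation}\label{geod}
|\varphi(\exp_pv)-\varphi(p)-d\varphi(v)|\leq b|v|^2/2\,.
\end{equation}
Suppose that the intrinsic unit ball around $p$ is also mapped into a slab $\{|\langle y-x,\omega\rangle|\leq h\}$, with $|\omega|=1$. Taking $v$ in the direction of the tangential part of $\omega$, we see that this part has length at most $2h+b/2$. Therefore
\begin{equation}\label{slab}
\min_\pm|\nu(p)\pm\omega|\leq3(h+b)\,.
\end{equation}

We use the two--sided form of Reifenberg's flatness condition.

\begin{definition}
A set $F$ is \emph{$\eps$--flat at scale $r$} if for every $x\in\pa F$ there is a unit vector $\omega=\omega(x,r)$ such that, for $y\in B_r(x)$,
$$
\langle y-x,\omega\rangle<-\eps r\ \Longrightarrow\ y\in F\,,\qquad
\langle y-x,\omega\rangle>\eps r\ \Longrightarrow\ y\notin F\,.
$$
It is \emph{$(\eps,R)$--flat} if this holds for all $r\in(0,R]$.
\end{definition}

Then $\pa F\cap B_r(x)$ lies in the slab $\{|\langle y-x,\omega\rangle|\leq\eps r\}$. The vector $\omega$ may rotate without bound as $r\to0$, and $\pa F$ may have Hausdorff dimension larger than $n-1$ (see~\cite{Her}).

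\begin{lem}\label{flat}
{\rm(i)} Let $F$ be $\eps$--flat at scale $2r$ and $h\leq r/2$. If $\pa F'$ and $F\triangle F'$ lie within distance $h$ of $\pa F$, then $F'$ is $(2\eps+2h/r)$--flat at scale $r$.

{\rm(ii)} Let $F,F'$ be $(1/10,R)$--flat. Then $\vol(\pa F)=0$. Moreover, there is $c>0$ such that, if $r\leq R$ is less than the injectivity radius of $\T^n$ and $\vol(F\triangle F')<cr^n$, then $d_H(\pa F,\pa F')\leq r$ and $F\triangle F'$ lies within distance $2r$ of $\pa F$.

{\rm(iii)} If $F$ is $(\eps,R)$--flat with $\eps$ small and $\rho\leq R/5$, there is a smooth $(C\eps,R/2)$--flat set $F^\rho$ such that $\pa F^\rho$ and $F\triangle F^\rho$ lie within distance $C\eps\rho$ of $\pa F$.
\end{lem}

\begin{proof}
(i) Given $x\in\pa F'$, take $x_0\in\pa F$ with $|x-x_0|\leq h$ and $\omega=\omega(x_0,2r)$. If $y\in B_r(x)$ and $\langle y-x,\omega\rangle<-2\eps r-2h$, the closed ball of radius $h$ around $y$ lies in the interior of $F$. Hence $y\in F'$. The other side is symmetric.

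(ii) For $x\in\pa F$, both the interior of $F$ and its complement fill a fixed fraction of $B_r(x)$. So $\pa F$ has no density points, and $B_r(x)$ must meet $\pa F'$ if $c$ is small. The roles of $F$ and $F'$ can be exchanged. Finally, a point $y\in F\triangle F'$ farther than $2r$ from $\pa F$ would give $B_r(y)\subseteq F\triangle F'$.

(iii) As in~\cite{HW,Her}, let $f$ be the convolution of $\chi_F$ with a standard radial mollifier supported in $\overline{B_\rho}$, and set $F^\rho=\{f\geq1/2\}$. We have $f=\chi_F$ at distance at least $\rho$ from $\pa F$. Let $x\in\pa F$, $\omega=\omega(x,5\rho)$, and let $f_0(y)=g(\langle y-x,\omega\rangle/\rho)$ be the mollification of the corresponding half--space. The function $g$ is nonincreasing, with $g(0)=1/2$ and $g'(0)<0$, and
$$
|f-f_0|+\rho|Df-Df_0|\leq C\eps\qquad\text{in }B_{4\rho}(x)\,.
$$
Hence, in $B_{3\rho}(x)$, the set $F^\rho$ is the subgraph over $x+\omega^\perp$ of a smooth function with height at most $C\eps\rho$ and gradient at most $C\eps$. This gives the bound on the distance and the flatness at scales $r\leq\rho$. The larger scales follow from~(i).
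\end{proof}

Given a smooth set $E$, we fix a tubular neighborhood $N$ of $\Sigma=\pa E$, with nearest point projection $\pi_E$. For a small continuous $\psi:\Sigma\to\R$, we denote by $E_\psi$ the set which agrees with $E$ outside $N$ and has boundary $\{y+\psi(y)\nu_E(y):y\in\Sigma\}$.

The Zygmund space $B^1_{\infty,\infty}(\Sigma)$ contains, with continuous embeddings, the Lipschitz functions and all the spaces $W^{s,p}(\Sigma)$ with $1\leq p<\infty$ and $s\geq1+(n-1)/p$ (see~\cite{Tri}).

\begin{lem}\label{zyg}
There are $C_E,R_E>0$ such that $E_\psi$ is $(C_E(\delta+R),R)$--flat whenever $\delta,R\leq R_E$ and $\|\psi\|_{B^1_{\infty,\infty}}\leq\delta$. If the Lipschitz norm of $\psi$ is at most $\delta$, the same holds with $\omega(x,r)=\nu_E(\pi_E(x))$.
\end{lem}

\begin{proof}
Cover $N$ by finitely many charts $(x,s)\mapsto Y(x)+s\nu_E(Y(x))$, with $Y$ a local parametrization of $\Sigma$. In these charts $E_\psi$ is the subgraph of $\psi$. After a cutoff, the Littlewood--Paley decomposition gives $\psi=\sum_{j\geq0}\psi_j$ with $\|D^k\psi_j\|_\infty\leq C\delta2^{(k-1)j}$ for $k\leq2$. Let $\ell$ be the first order Taylor polynomial of $\sum_{2^j\leq1/r}\psi_j$ at $x_0$. Then $|\psi-\ell|\leq C\delta r$ for $|x-x_0|\leq r$. So the subgraph is $C\delta$--flat at scale $r$, with $\omega$ normal to the graph of $\ell$. In the Lipschitz case we take $\ell$ constant. On a ball of radius $r$, a chart differs by $O(r^2)$ from an affine map of bounded distortion, so the flatness constant becomes at most $C_E(\delta+r)$.
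\end{proof}

\section{The surface diffusion flow and local minimizers}

\begin{definition}\label{defflow}
A \emph{surface diffusion flow starting from $E_0$} is a family of smooth sets $E_t$, $t\in(0,T)$, such that $t\mapsto\chi_{E_t}$ is continuous from $[0,T)$ to $L^1(\T^n)$ and $\pa E_t=\varphi_t(M)$ for a smooth family of embeddings solving~\eqref{sdf}. It is \emph{admissible} if, for some $R'>0$, the sets $E_t$ are $(\eps_1,R')$--flat for all small $t>0$. Here $\eps_1$ is the dimensional constant fixed in Propositions~\ref{apriori} and~\ref{sep}.
\end{definition}

If $E_0$ is smooth, the solution of Theorem~\ref{EMS} gives an admissible flow as long as it stays embedded.

Let $E$ be a smooth set, $\Sigma_i$ the connected components of $\Sigma=\pa E$ and $N_i$ the corresponding components of $N$. We say that $F$ has the \emph{same volumes} as $E$ if $\vol(F\cap N_i)=\vol(E\cap N_i)$ for every $i$. When $\Sigma$ is connected and $F\triangle E\subseteq N$, this just means $\vol(F)=\vol(E)$. Since $\Delta\HH$ has zero integral on each component of $\pa E_t$, the flow preserves these volumes while $\pa E_t\subseteq N$. Moreover, the area $\A$ satisfies
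\begin{equation}\label{diss}
\frac{d}{dt}\A(\pa E_t)=-\int_{\pa E_t}|\nabla\HH|^2\,d\mu_t\,.
\end{equation}

\begin{definition}\label{defmin}
A smooth set $E$ is \emph{stationary} if $\HH$ is constant on each $\Sigma_i$. It is a \emph{local minimizer} if there are $k\in\mathbb N$ and $\sigma>0$ such that $\A(\pa E_\psi)\geq\A(\pa E)$ whenever $\psi$ is smooth, $\|\psi\|_{C^k}\leq\sigma$ and $E_\psi$ has the same volumes as $E$. It is \emph{strictly stable} if $\HH$ is constant on $\Sigma$ and
$$
\Pi_E(v)=\int_\Sigma|\nabla v|^2-|\BB|^2v^2\,d\mu>0
$$
for every nonzero $v\in H^1(\Sigma)$ with zero mean which is $L^2$--orthogonal to $T(\Sigma)=\{\langle a,\nu_E\rangle:a\in\R^n\}$.
\end{definition}

Local minimizers are stationary, and the last notion is the one of~\cite{AFJM,DDKK,DFM}. The functions in $T(\Sigma)$ solve $\Delta v+|\BB|^2v=0$. So, if $E$ is strictly stable, $\Pi_E$ is nonnegative on the functions with zero mean and vanishes only on $T(\Sigma)$. Testing with locally constant functions, we find that
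\begin{equation}\label{alt}
\text{if $E$ is strictly stable, then $\Sigma$ is connected or $\BB\equiv0$.}
\end{equation}

To make the constraints linear, we replace $\psi$ with
$$
w(y)=\int_0^{\psi(y)}\det(\mathrm{Id}+s\BB(y))\,ds\,.
$$
Then $\|w\|_{L^1}=\vol(E_\psi\triangle E)$, and $E_\psi$ has the same volumes as $E$ exactly when $w$ has zero mean on each $\Sigma_i$. For $\zeta\in C^1(\Sigma)$ we have $\int_\Sigma\zeta w\,d\mu=\int_N(\chi_{E_\psi}-\chi_E)\,\zeta\circ\pi_E\,dx$. Hence, if $E_t=E_{\psi_t}$ moves with normal velocity $V$,
\begin{equation}\label{wvel}
\int_\Sigma\zeta\,\pa_tw\,d\mu=\int_{\pa E_t}V\,\zeta\circ\pi_E\,d\mu_t\,.
\end{equation}
It follows that the $L^2$--gradient of $\F(w)=\A(\pa E_\psi)$ is the mean curvature $\mathcal H(w)$ of $\pa E_\psi$, read on $\Sigma$. Taking $V=\Delta\HH$ and integrating by parts, we also get
\begin{equation}\label{speed}
\|\pa_tw\|_{H^{-1}(\Sigma)}\leq C\|\nabla\HH\|_{L^2(\pa E_t)}
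\end{equation}
along the flow, as long as $\psi_t$ is small in $C^1$.

The next result is a constrained form of Simon's inequality~\cite{Sim} (see~\cite{Rupp} for an abstract version). We include the proof, which is Simon's reduction to finite dimension.

\begin{proposition}\label{loj}
Let $E$ be stationary. There are $\sigma,C>0$ and $\theta\in(0,1/2]$ such that, if $\psi$ is smooth, $\|\psi\|_{C^3}\leq\sigma$ and $E_\psi$ has the same volumes as $E$, then
\begin{equation}\label{LS}
|\A(\pa E_\psi)-\A(\pa E)|^{1-\theta}\leq C\|\nabla\HH\|_{L^2(\pa E_\psi)}\,.
\end{equation}
If $E$ is strictly stable, then it is a local minimizer, one can take $\theta=1/2$, and every such $E_\psi$ which is stationary is a translate of $E$.
\end{proposition}

\begin{proof}
Let $P$ subtract the mean on each $\Sigma_i$, and set $X=PC^{2,1/2}(\Sigma)$, $Y=PC^{0,1/2}(\Sigma)$. The map $\psi\mapsto w$ is polynomial on $C^{2,1/2}(\Sigma)$ and its differential at zero is the identity, so it has an analytic local inverse. The area element and the mean curvature are built from $\psi,\nabla\psi,\nabla^2\psi$ and smooth tensors by sums, products, and reciprocals and square roots of functions close to $1$. Thus $\F:X\to\R$ and $\M=P\mathcal H:X\to Y$ are analytic near zero, and $\M(0)=0$.

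The operator $L=\M'(0)=P(-\Delta-|\BB|^2)$ is symmetric and Fredholm of index zero. Let $K$ be its kernel and $P_K$ the $L^2$--projection on $K$. Then $L+P_K:X\to Y$ is invertible, so $\mathcal G=\M+P_K$ has an analytic local inverse $\Psi$. The coefficients of the second order operator $\mathcal H'(w)-\mathcal H'(0)$ are $O(\|w\|_{C^2})$. By the elliptic estimate in $H^2$ for $L+P_K$, for $w_1,w_2$ small in $X$ we obtain
\begin{equation}\label{L2}
\|\M(w_1)-\M(w_2)\|_{L^2}\leq C\|w_1-w_2\|_{H^2}\leq C'\|\mathcal G(w_1)-\mathcal G(w_2)\|_{L^2}\,.
\end{equation}

Given a small $w$, set $\xi=P_Kw$, $\bar w=\Psi(\xi)$ and $f(\xi)=\F(\Psi(\xi))$. Since $\mathcal G(w)-\mathcal G(\bar w)=\M(w)$, estimate~\eqref{L2} bounds by $C\|\M(w)\|_{L^2}$ both $\|w-\bar w\|_{H^2}$ and the $L^2$--norm of $\M$ along the segment from $\bar w$ to $w$. Therefore
$$
|\F(w)-f(\xi)|\leq C\|\M(w)\|_{L^2}^2\,,\qquad|\nabla f(\xi)|\leq C\|\M(w)\|_{L^2}\,.
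$$
The function $f$ is analytic on a finite--dimensional space. By the {\L}ojasiewicz inequality, $|f(\xi)-f(0)|^{1-\theta}\leq C|\nabla f(\xi)|$ near zero, for some $\theta\in(0,1/2]$. Hence $|\F(w)-\F(0)|^{1-\theta}\leq C\|\M(w)\|_{L^2}$, and the Poincar\'e inequality on each $\Sigma_i$ gives~\eqref{LS}.

Let now $E$ be strictly stable. By~\eqref{alt}, either $\BB\equiv0$ and $K=\{0\}$, or $\Sigma$ is connected and $K=T(\Sigma)$. In the second case, let $w_a\in X$ represent $E+a$. We have $\M(w_a)=0$, and $a\mapsto P_Kw_a$ has at zero the surjective differential $a\mapsto\langle a,\nu_E\rangle$. Thus every small $\xi\in K$ equals $P_Kw_a=\mathcal G(w_a)$ for a small $a$, that is, $\Psi(\xi)=w_a$.

In both cases $\bar w$ represents a translate of $E$, with $\M(\bar w)=0$ and $P_K\bar w=\xi$. So $f$ is constant and we can take $\theta=1/2$. If $\M(w)=0$, then $w=\bar w$. Finally, $\F''(0)=\Pi_E$ is coercive for the $H^1$--norm on $X\cap K^\perp$, and so is $\F''$ at all points near zero. Since $w-\bar w\in X\cap K^\perp$, Taylor's formula at $\bar w$ gives $\F(w)\geq\F(\bar w)=\F(0)$.
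\end{proof}

\section{Curvature estimates and short time existence}\label{sec4}

Along a solution of~\eqref{sdf} we have $\pa_td\varphi=d(\Delta\HH)\otimes\nu+\Delta\HH\,d\nu$, hence
\begin{equation}\label{evol}
|\pa_t\varphi|\leq C|\nabla^2\BB|\,,\qquad|\pa_td\varphi|\leq C\big(|\nabla^3\BB|+|\BB||\nabla^2\BB|\big)\,.
\end{equation}
Moreover, $\pa_t\nabla^k\BB$ is a polynomial in the tensors $\nabla^j\BB$, $j\leq k+4$. For the graph of a function $u$, with either orientation, the flow reads
\begin{equation}\label{graph}
u_t=-g^{ij}g^{kl}u_{ijkl}+b(Du,D^2u,D^3u)=-\Delta^2u+\mathcal N(Du,\dots,D^4u)\,.
\end{equation}
Here $g^{ij}=\delta_{ij}-u_iu_j/(1+|Du|^2)$, the operator $\Delta^2$ is the Euclidean one, and the smooth functions $b,\mathcal N$ vanish at the origin together with their first derivatives.

We use the classical Schauder estimates~\cite{Eid,Sol} in the following form, where H\"older norms have exponent $1/2$ for the distance $|x-y|+|t-s|^{1/4}$. Let $z$ be a smooth solution of $z_t+\sum_{|\beta|\leq4}a_\beta D^\beta z=f$ on $D_r\times[0,T]$, with $T\leq1$ and $\sum_{|\beta|=4}a_\beta\xi^\beta\geq|\xi|^4/4$. For $r'<r$ and $\tau>0$, the H\"older norms of $z_t$ and $D^\beta z$, $|\beta|\leq4$, on $D_{r'}\times[\tau,T]$ are at most $C$ times the sum of $\sup|z|$ and the H\"older norm of $f$. The constant depends only on $n,r,r',\tau$ and the H\"older norms of the $a_\beta$. One can take $\tau=0$ if $\|z(\cdot,0)\|_{C^5(D_r)}$ is added to the sum.

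\begin{lem}\label{reg}
Let $u$ be a smooth solution of~\eqref{graph} on $D_r\times[0,T]$, $T\leq1$, with $\|u(\cdot,t)\|_{C^5}\leq\gamma\leq1$ for all $t$, and let $r'<r$, $\tau>0$. On $D_{r'}\times[\tau,T]$, each space--time derivative of $u$ is bounded by $C\gamma$, with $C$ depending on its order and on $r,r',\tau$. If also $\|u(\cdot,0)\|_{C^{10}}\leq\gamma$, then $\|u(\cdot,t)\|_{C^9(D_{r'})}\leq C(r,r')\gamma$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
The equation gives $\|u_t\|_{C^1}\leq C\gamma$. Interpolating with the $C^5$ bound, we get $\|u(\cdot,t)-u(\cdot,s)\|_{C^4}\leq C\gamma|t-s|^{1/4}$. So the space derivatives up to order four have H\"older norm at most $C\gamma$. For $m\geq1$, the function $z=D^mu$ solves $z_t+g^{ij}g^{kl}z_{ijkl}=f_m$, where $f_m$ is a smooth function of $Du,\dots,D^{m+3}u$ vanishing at the origin. We apply the Schauder estimates inductively on shrinking domains, with $\tau=0$ and $m\leq5$ for the last statement. Time derivatives are then controlled by the equation.
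\end{proof}

\begin{lem}\label{local}
For every $A\geq1$ there are $\eta_A,C_A>0$ with the following property. Let $\varphi_t$ solve~\eqref{sdf} for $t\in I=[t_0,t_1]$, $|I|\leq1$, with $|\BB|_3\leq\eta\leq\eta_A$ everywhere. Suppose that, in some Cartesian coordinates, $|\varphi|\leq\eta$ and $\min_\pm|\nu\pm e_n|\leq\eta$ at a point $p\in M$ and some time in $I$. Then there is a smooth solution $u$ of~\eqref{graph} on $D_A\times I$, with $\|u(\cdot,t)\|_{C^5}\leq C_A\eta$, whose graph at time $t$ is the image under $\varphi_t$ of a neighborhood of $p$.
\end{lem}

\begin{proof}
At the given time, the bound on $\BB$ implies that a neighborhood $U$ of $p$ is mapped onto a graph over $D_{2A}$, with height and gradient at most $C_A\eta$ (see~\cite{Lan}). We use this graph to identify $U$ with $D_{2A}$. By~\eqref{evol}, for every $t\in I$ the map $\varphi_t|_U$ is $C_A\eta$--close in $C^1$ to $x\mapsto(x,0)$. If $\eta_A$ is small, its horizontal component is then a diffeomorphism onto a set containing $D_A$. This defines $u$ and bounds it in $C^1$. The derivatives of order $2,\dots,5$ are controlled by $|\BB|_3$.
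\end{proof}

Applying these two lemmas at every point, with $A=2$, we see that if $|\BB|_3\leq\eta$ on $I$ with $\eta$ small, then
\begin{equation}\label{shi}
|\nabla^k\BB|\leq C(k,\tau)\eta\qquad\text{for }t\in[t_0+\tau,t_1]\,.
\end{equation}

The next lemma is our substitute for the maximum principle. It is essential that $C_*$ does not depend on $\tau$.

\begin{lem}\label{compare}
There is $C_*=C_*(n)\geq1$ with the following property. For all $\tau\in(0,1/2]$ and $\kappa>0$ there are $A\geq1$ and $\gamma\in(0,1]$ such that, if $u,v$ are smooth solutions of~\eqref{graph} on $D_A\times[\tau/2,1]$ with $C^5$--norms at most $\gamma$ at each time, then $z=u-v$ satisfies
\begin{equation}\label{comp}
\max_{\tau\leq t\leq1}|z(0,t)|+\sum_{k\leq5}|D^kz(0,1)|\leq C_*\sup_{D_A}|z(\cdot,\tau)|+\kappa\sup_{D_A\times[\tau/2,1]}|z|\,.
\end{equation}
\end{lem}

\begin{proof}
Let $G_t$ be the kernel of $e^{-t\Delta^2}$ on $\R^{n-1}$. It is a Schwartz function, and $\|D^kG_t\|_{L^1}=t^{-k/4}\|D^kG_1\|_{L^1}$. We set
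$$
C_*=\|G_1\|_{L^1}+\sum_{k\leq5}2^{k/4}\|D^kG_1\|_{L^1}\,.
$$
Suppose that~\eqref{comp} fails for $u_j,v_j$, with $A=j$ and $\gamma=1/j$. The function $z_j=(u_j-v_j)/\sup|u_j-v_j|$ solves
$$
\pa_tz_j+\Delta^2z_j=\sum_{1\leq|\beta|\leq4}c_{j,\beta}D^\beta z_j\,.
$$
By Lemma~\ref{reg} and $D\mathcal N(0)=0$, the coefficients $c_{j,\beta}$ and all their derivatives tend to zero uniformly on $D_{j-1}\times[2\tau/3,1]$. By the Schauder estimates, a subsequence of $z_j$ converges locally smoothly on $\R^{n-1}\times[\tau,1]$ to a solution $z$ of $z_t+\Delta^2z=0$, bounded together with all its derivatives. Then $s\mapsto G_{t-s}*z(\cdot,s)$ is constant, so $z(\cdot,t)=G_{t-\tau}*z(\cdot,\tau)$. Since $1-\tau\geq1/2$, the left side of~\eqref{comp} for $z$ is at most $C_*\sup|z(\cdot,\tau)|$. But the failure of~\eqref{comp} for $z_j$ shows that it is at least $C_*\sup|z(\cdot,\tau)|+\kappa$, a contradiction.
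\end{proof}

We can now estimate the flow of a smooth set in terms of its flatness alone. We denote by $d_t$ the intrinsic distance on the lifted hypersurface at time $t$.

\begin{proposition}\label{apriori}
There are $\eps_1\in(0,1/10]$ and $c_1>0$ such that, if $E_0$ is smooth and $(\eps,R)$--flat with $\eps\leq\eps_1$, its flow is smooth and embedded on $[0,c_1R^4]$. For $0<t\leq c_1R^4$, the set $E_t$ is $(C\eps,R/2)$--flat and
\begin{gather}
|\nabla^k\BB|\leq C_k\,\eps\,t^{-(k+1)/4}\qquad\text{for every }k\geq0\,,\label{E1}\\
d_H(\pa E_t,\pa E_0)\leq C\eps t^{1/4}\,,\qquad E_t\triangle E_0\subseteq\{d(\cdot,\pa E_0)\leq C\eps t^{1/4}\}\,,\label{E2}\\
d_t(x,y)\leq2|x-y|\qquad\text{for }x,y\in\pa E_t\text{ with }|x-y|<t^{1/4}\,.\label{E3}
\end{gather}
\end{proposition}

\begin{proof}
Let $\varphi_t$ be the maximal immersed solution of Theorem~\ref{EMS}.

\step{1}{Curvature estimates}
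The function
$$
Q(t)=\max_M\sum_{k\leq3}t^{(k+1)/4}|\nabla^k\BB|
$$
is continuous and $Q(0)=0$. By~\eqref{evol}, if $Q\leq\eta$ on $[0,t]$, then
\begin{equation}\label{displ}
|\varphi_t-\varphi_0|\leq C_1\eta\,t^{1/4}\,.
\end{equation}
Let $C_2\geq1$ be such that $|\BB|_3\leq C_2\sum_{k\leq5}|D^ku|$ pointwise on every graph with $\|u\|_{C^5}\leq1$. We fix $\tau,\kappa\in(0,1/2]$ with
$$
C_1C_2(C_*\tau^{1/4}+\kappa)\leq1/4\,,
$$
take $A,\gamma$ from Lemma~\ref{compare}, and set
$$
r=A+4\,,\qquad c_1=r^{-4}\,,\qquad\eta=4C_2(C_*+1)\,r\,\eps\,.
$$
All these constants are dimensional, except for $\eta$, which is a dimensional multiple of $\eps$.

Suppose that $Q$ reaches the value $\eta$ for the first time at some $T\leq c_1R^4$. Rescaling, we assume $T=1$, hence $R\geq r$. Let $p$ be a point where $|\BB|_3=\eta$ at time $1$, and let $x=\varphi_0(p)$. We choose coordinates in which $x+\omega(x,r)^\perp$ is the hyperplane $\{y_n=0\}$ and $\varphi_1(p)$ lies on the vertical axis. If $\eps_1$ is small, flatness and~\eqref{displ} give
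\begin{equation}\label{height}
|y_n|\leq r\eps+C_1\eta\,t^{1/4}\qquad\text{for all }y\in\varphi_t(M)\cap B_{r-1}(x)\text{ and }t\leq1\,.
\end{equation}
By~\eqref{slab}, the normal at $(p,1)$ is within $C\eta$ of $\pm e_n$. On $[\tau/2,1]$ we have $|\BB|_3\leq2\eta/\tau$. So, for $\eps_1$ small, Lemma~\ref{local} describes the flow around $p$ by a solution $u$ on $D_A\times[\tau/2,1]$ with $C^5$--norm at most $\gamma$. Its graph lies in $B_{r-1}(x)$. Lemma~\ref{compare} with $v=0$, together with~\eqref{height}, yields
$$
\eta\leq C_2C_*\big(r\eps+C_1\eta\tau^{1/4}\big)+C_2\kappa\big(r\eps+C_1\eta\big)\leq\eta/2\,,
$$
which is absurd.

Thus $Q<\eta$ as long as the solution exists and $t\leq c_1R^4$. Estimate~\eqref{shi}, applied on $[t/2,t]$ after rescaling, gives~\eqref{E1}. If $T_{\max}\leq c_1R^4$, these bounds and~\eqref{evol} would make $\varphi_t$ converge smoothly to an immersion as $t\to T_{\max}$, and Theorem~\ref{EMS} would extend the solution. Hence $T_{\max}>c_1R^4$.

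\step{2}{Embeddedness}
We prove~\eqref{E3} for the lifted immersion, in the form
\begin{equation}\label{chord}
|\varphi_t(p)-\varphi_t(q)|<t^{1/4}\quad\Longrightarrow\quad d_t(p,q)\leq2|\varphi_t(p)-\varphi_t(q)|\,.
\end{equation}
This implies that $\varphi_t$ is an embedding. It holds for all small $t$, since $\varphi_t$ converges smoothly to the embedding $\varphi_0$. So it is enough to deduce it at a time $t\leq c_1R^4$ from its validity at time $t/2$. Rescaling, we assume $t=1$, hence $R\geq5$.

Let $|\varphi_1(p)-\varphi_1(q)|<1$. By flatness at $\varphi_0(q)$ at scale $5$ and~\eqref{displ}, the point $\varphi_1(p)$ and the image of the intrinsic unit ball around $q$ lie in a slab of width $C\eps$. By~\eqref{slab}, the component of $\varphi_1(p)-\varphi_1(q)$ normal to the hypersurface at $q$ is at most $C\eps$. Let $v$ be its tangential component and $q'=\exp_qv$. Then~\eqref{geod} gives $|\varphi_1(q')-\varphi_1(p)|\leq C\eps$, and by~\eqref{displ} the same holds at time $1/2$. Therefore $d_{1/2}(p,q')\leq C\eps$. The metrics at times $1/2$ and $1$ are uniformly equivalent by~\eqref{evol}, so
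$$
d_1(p,q)\leq|v|+C\eps\leq2\,.
$$
Now~\eqref{geod}, along a minimizing geodesic, gives $|\varphi_1(p)-\varphi_1(q)|\geq(1-C\eps)\,d_1(p,q)$, which proves~\eqref{chord}.

The embeddings $\varphi_t$ form an isotopy, so they bound a flow of sets $E_t$. A point which is never on the moving boundary does not change side, hence~\eqref{displ} gives~\eqref{E2}.

\step{3}{Flatness of $E_t$}
For $x,y\in\pa E_t$ with $|x-y|<t^{1/4}$, estimates~\eqref{geod}, \eqref{E1} and~\eqref{E3} give $|\langle y-x,\nu(x)\rangle|\leq C\eps|y-x|$. So, in $B_{t^{1/4}}(x)$, the two connected cones $\{\pm\langle y-x,\nu(x)\rangle>C\eps|y-x|\}$ miss $\pa E_t$. The first lies outside $E_t$ and the second inside. This is the flatness at scales up to $t^{1/4}$. At scales between $t^{1/4}$ and $R/2$ it follows from~\eqref{E2} and Lemma~\ref{flat}(i).
\end{proof}

\begin{proposition}\label{sep}
If $\eps_1$ is small enough, the flows of two smooth $(\eps_1,R)$--flat sets $E_0,F_0$ satisfy
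\begin{equation}\label{holder}
d_H(\pa E_t,\pa F_t)\leq C\big(d+d^{1/2}t^{1/8}\big)\,,\qquad\text{where }d=d_H(\pa E_0,\pa F_0)\,,
\end{equation}
for all $t\leq c_1R^4$.
\end{proposition}

\begin{proof}
We may assume $d>0$. Set $m(t)=\max_{s\leq t}d_H(\pa E_s,\pa F_s)$ and $t_0=(d/\eps_1)^4$. By~\eqref{E2},
$$
m(t)\leq Cd\quad\text{for }t\leq t_0\,,\qquad m(t)\leq C\eps_1t^{1/4}\quad\text{for }t\geq t_0\,.
$$
Let $\Lambda=4C_*$, $\tau=\Lambda^{-8}$, $\kappa=1/4$, and take $A,\gamma$ from Lemma~\ref{compare}. We claim that
\begin{equation}\label{growth}
m(t)\leq\Lambda\,m(\tau t)\qquad\text{for }t_0\leq t\leq c_1R^4\,.
\end{equation}
Rescale so that $t=1$; then $m(1)\leq C\eps_1$ and $R\geq5$. We may assume $m(1)>m(\tau)$. Up to exchanging the flows, there are $s\in(\tau,1]$, $x\in\pa E_s$ and $x'\in\pa F_s$ with $m(1)=d(x,\pa F_s)=|x-x'|$.

Since $E_s$ is $C\eps_1$--flat at scale $2$, the intrinsic unit balls around $x$ and $x'$ lie in a common slab of width $C\eps_1$. We take $x$ as origin and the slab horizontal. By~\eqref{slab} and Lemma~\ref{local}, for $\eps_1$ small, the flows are described around $x$ and $x'$ by solutions $u$ and $v$ on $D_{A+3}\times[\tau/2,1]$, with $C^5$--norms at most $C\eps_1\leq\gamma$.

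Let $y\in D_A$ and $s'\in[\tau/2,1]$. A point of $\pa F_{s'}$ nearest to $(y,u(y,s'))$ is within $C\eps_1<(\tau/2)^{1/4}$ of $(y,v(y,s'))$. By~\eqref{E3}, it lies on the graph of $v$. As $|Dv|\leq1$, we get $|u-v|(y,s')\leq2m(s')$. Lemma~\ref{compare} then gives
$$
m(1)\leq|u-v|(0,s)\leq2C_*\,m(\tau)+m(1)/2\,,
$$
which is~\eqref{growth}.

Finally, for $t>t_0$ let $j$ be the least integer with $\tau^jt\leq t_0$. Then $\Lambda^{j-1}<(t/t_0)^{1/8}$, and iterating~\eqref{growth} we obtain $m(t)\leq\Lambda^jm(t_0)\leq Cd\,(t/t_0)^{1/8}\leq Cd^{1/2}t^{1/8}$.
\end{proof}

\begin{thm}\label{short}
There are dimensional constants $\eps_0,c_0>0$ such that every $(\eps,R)$--flat set $E_0$ with $\eps\leq\eps_0$, not necessarily smooth, has a unique admissible surface diffusion flow. The flow is defined at least on $(0,c_0R^4]$, and there it satisfies~\eqref{E1}, \eqref{E2} and~\eqref{E3}. On this interval, the flows of two such sets satisfy~\eqref{holder}.
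\end{thm}

\begin{proof}
Let $c_0=c_1/16$. For $\eps_0$ small, Propositions~\ref{apriori} and~\ref{sep} apply to the sets $E_0^\rho$ of Lemma~\ref{flat}(iii). As $\rho\to0$, these converge to $E_0$ in measure and their boundaries converge in the Hausdorff distance, by Lemma~\ref{flat}(ii).

On compact subintervals of $(0,c_0R^4]$, their flows are locally graphs with uniform bounds on all derivatives, by Lemmas~\ref{reg} and~\ref{local}. By~\eqref{E3}, each ball of a fixed small radius meets only one sheet. So a subsequence converges smoothly to a family of smooth sets whose boundaries have normal velocity $\Delta\HH$. Following the normal trajectories, we parametrize them by a solution of~\eqref{sdf}. All the estimates pass to the limit, and the limit sets are $(C\eps,R/4)$--flat. We require $C\eps_0\leq\eps_1$, so that the flow is admissible. By~\eqref{E2} and $\vol(\pa E_0)=0$, we have $E_t\to E_0$ in measure as $t\to0$.

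If $E_t,E_t'$ are admissible flows starting from $E_0$, then $d_H(\pa E_s,\pa E_s')\to0$ as $s\to0$, by Lemma~\ref{flat}(ii). Applying Proposition~\ref{sep} from time $s$ and letting $s\to0$, we get $\pa E_t=\pa E_t'$ for small $t$. Both families converge to $E_0$ in measure, so $E_t=E_t'$ for small $t$. Theorem~\ref{EMS} gives uniqueness at later times.
\end{proof}

\section{Global existence and stability}

From now on, the flow of a flat set is its admissible flow, and $\eps_0,c_0$ are the dimensional constants of Theorem~\ref{short}.

\begin{thm}\label{main}
Let $E\subseteq\T^n$, $n\geq2$, be a smooth stationary set.

{\rm(i)} Suppose that $E$ is a local minimizer. For all $R,\sigma>0$ there is $\delta>0$ such that, if $E_0$ has the same volumes as $E$ and
\begin{equation}\label{hyp}
E_0\text{ is $(\eps_0,R)$--flat}\qquad\text{and}\qquad\vol(E_0\triangle E)\leq\delta\,,
\end{equation}
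then its surface diffusion flow is defined for all $t>0$ and $d_H(\pa E_t,\pa E)\leq\sigma$. For $t\geq c_0R^4$ we have $E_t=E_{\psi_t}$ and
$$
\|\psi_t-\psi_\infty\|_{C^k(\pa E)}\leq C_k\,t^{-\beta}\qquad\text{for every }k\,,
$$
where $\beta>0$ depends only on $E$, and $E_{\psi_\infty}$ is a smooth local minimizer with the same area and volumes as $E$.

{\rm(ii)} Suppose that $E$ is strictly stable. Then the conclusions on the flow hold under~\eqref{hyp} and the single constraint $\vol(E_0)=\vol(E)$. The limit is a translate of $E$, and $t^{-\beta}$ can be replaced with $e^{-\beta t}$.

{\rm(iii)} Suppose that $E$ is not a local minimizer. Then there are $\delta_*>0$ and functions $\psi^j\to0$ in $C^\infty(\pa E)$ such that each $E_{\psi^j}$ has the same volumes as $E$, and its flow reaches a smooth set $E_t$ with $\vol(E_t\triangle E)>\delta_*$.
\end{thm}

\begin{remark}
Part (i) applies, for instance, to every smooth solution of the isoperimetric problem in $\T^n$, whatever the kernel of its second variation. Bounded sets of $\R^n$ are covered by placing them in a large torus.
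\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Constants may now depend on $E$, $R$ and $\sigma$. By Lemma~\ref{zyg}, decreasing $R$ if necessary, there is $\sigma_0>0$ such that $E_\psi$ is $(\eps_0,R)$--flat whenever $\|\psi\|_{C^1}\leq\sigma_0$. For part (iii) we fix any such $R$. We set $T=c_0R^4$.

\step{1}{Regularization near $E$}
We claim that for all $k$ and all small $\sigma>0$ there is $\delta(k,\sigma)>0$ such that, under~\eqref{hyp} with this $\delta$,
\begin{equation}\label{near}
\begin{aligned}
&d_H(\pa E_t,\pa E)\leq\sigma\ \text{ and }\ E_t\triangle E\subseteq N&&\text{for }t\in[0,T]\,,\\
&E_t=E_{\psi_t}\ \text{ with }\ \|\psi_t\|_{C^k}\leq\sigma&&\text{for }t\in[T/2,T]\,.
\end{aligned}
\end{equation}
The flow of $E$ is constant. So Lemma~\ref{flat}(ii) and~\eqref{holder} show that $d_H(\pa E_t,\pa E)\to0$ as $\delta\to0$, uniformly on $[0,T]$. The points outside $N$ are on the correct side at time zero and are never crossed. This gives the first line.

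For $t\in[T/2,T]$, by~\eqref{E1} and~\eqref{E3}, the hypersurface $\pa E_t$ is a single graph in a ball of fixed radius around each of its points, with uniform bounds on all derivatives. Along any sequence with $\delta\to0$, the Hausdorff convergence to $\pa E$ is then smooth and with multiplicity one. This gives the second line. Notice that~\eqref{E1} also bounds $\|\psi_t\|_{C^l}$ on $[T/2,T]$ for every $l$.

\step{2}{Restarting the flow}
We fix $k\geq3$ and $\sigma\leq\sigma_0$ so small that~\eqref{speed} and Proposition~\ref{loj} hold on
$$
\mathcal U=\{\psi\in C^\infty(\Sigma):\|\psi\|_{C^k}\leq\sigma\}\,.
$$
If $E$ is a local minimizer, we also require that Definition~\ref{defmin} holds with $k$ and $2\sigma$. Let $\delta_*=\delta(k,\sigma)$, and let $E_0$ satisfy~\eqref{hyp} with $\delta\leq\delta_*$.

Let $S$ be the supremum of the times $s$ such that the flow exists up to $s$ and $E_t=E_{\psi_t}$ with $\psi_t\in\mathcal U$ on $[T/2,s]$. By Step~1, $S\geq T$. We claim that
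\begin{equation}\label{restart}
\vol(E_t\triangle E)\leq\delta_*\ \text{ for all }t\in[T/2,S)\quad\Longrightarrow\quad S=+\infty\,.
\end{equation}
Indeed, each of these sets $E_t$ is $(\eps_0,R)$--flat, so Step~1 applies with $E_t$ as initial set. If $S$ were finite, the choice $t=S-T/2$ would keep the flow in $\mathcal U$ up to time $S+T/2$. The same argument then bounds $\|\psi_t\|_{C^l}$ on $[T/2,+\infty)$, for every $l$.

In Steps 3 and 4, $E$ is a local minimizer and $E_0$ has the same volumes as $E$. By~\eqref{near} and the continuity in $L^1$ at time zero, so has $E_t$ for all $t<S$.

\step{3}{Global existence}
On $[T/2,S)$, the function $e(t)=\A(\pa E_t)-\A(\pa E)$ is nonnegative. Where it is positive, \eqref{diss}, \eqref{LS} and~\eqref{speed} give
$$
-\frac{d}{dt}e^\theta=\theta e^{\theta-1}\|\nabla\HH\|_{L^2}^2\geq c\|\nabla\HH\|_{L^2}\geq c'\|\pa_tw\|_{H^{-1}}\,.
$$
If $e$ vanishes at some time, the flow is constant from then on. In any case, writing $w(t)$ for the function associated with $\psi_t$,
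\begin{equation}\label{length}
\|w(t)-w(s)\|_{H^{-1}}\leq Ce(s)^\theta\qquad\text{for }T/2\leq s\leq t<S\,.
\end{equation}
Since $w(t)$ is bounded in $H^1$, interpolation yields
$$
\vol(E_t\triangle E)=\|w(t)\|_{L^1}\leq C\|w(t)\|_{H^{-1}}^{1/2}\leq C\big(\|w(T/2)\|_{H^{-1}}+e(T/2)^\theta\big)^{1/2}\,.
$$
By Step~1, the right side tends to zero with $\delta$. We choose $\delta$ so that it is at most $\delta_*$. Then $S=+\infty$ by~\eqref{restart}, and $d_H(\pa E_t,\pa E)\leq\sigma$ for all $t$.

\step{4}{Convergence}
By~\eqref{diss} and~\eqref{LS}, $e'\leq-ce^{2-2\theta}$. Thus $e(t)\leq Ct^{-1/(1-2\theta)}$ if $\theta<1/2$, while $e$ decays exponentially if $\theta=1/2$. By~\eqref{length}, $w(t)$ converges in $H^{-1}$. Interpolating with the uniform bounds of Step~2, we find $\psi_\infty\in\mathcal U$ such that
$$
\|\psi_t-\psi_\infty\|_{C^l}\leq C_l\,e(t)^{\theta/2}\qquad\text{for every }l\,.
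$$
The set $E_{\psi_\infty}$ has the same area and volumes as $E$. Since $E$ is minimizing in the $C^k$--ball of radius $2\sigma$, the set $E_{\psi_\infty}$ is a local minimizer as well. This proves~(i).

\step{5}{The strictly stable case}
If $E_0$ has the same volumes as $E$, part (ii) follows from Step~4 and the last statement of Proposition~\ref{loj}. This settles the case of a connected boundary.

Otherwise $\BB\equiv0$ on $\Sigma$, by~\eqref{alt}, and $w=\psi$. Let $h$ be the function equal, on each $\Sigma_i$, to the mean of $\psi_{T/2}$ on $\Sigma_i$. We have $\int_\Sigma h\,d\mu=\vol(E_0)-\vol(E)=0$ and $\Pi_E(h)=0$. So $h=\langle a,\nu_E\rangle$ for some $a\in\R^n$, and $E_h=E+a$ because $\Sigma$ is flat. The set $E_{T/2}$ has the same volumes as $E+a$. By Step~1, it is as close as we like in $C^k$ to both $E$ and $E+a$, if $\delta$ is small. We conclude by applying the previous case to $E+a$, whose constants are those of $E$.

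\step{6}{Instability}
If $E$ is not a local minimizer, there are smooth functions $\psi^j$, with $\|\psi^j\|_{C^j}\leq1/j$, such that $E_{\psi^j}$ has the same volumes as $E$ and smaller area. For large $j$, Step~2 applies to $E_0=E_{\psi^j}$. Suppose that $\vol(E_t\triangle E)\leq\delta_*$ on $[T/2,S)$. Then $S=+\infty$ by~\eqref{restart}. As $e(t)\leq e(0)<0$, inequality~\eqref{LS} gives $e'(t)\leq-c|e(0)|^{2-2\theta}$ for all $t\geq T/2$. The area would become negative, so (iii) holds.
\end{proof}

\begin{cor}\label{norms}
In parts {\rm(i)} and {\rm(ii)} of Theorem~\ref{main}, for a suitable $R$, assumption~\eqref{hyp} holds when $E_0=E_{\psi_0}$ and $\psi_0$ is small in one of the spaces
$$
C^{0,1}(\pa E)\,,\qquad W^{s,p}(\pa E)\ \text{ with }1\leq p<\infty,\ s\geq1+\frac{n-1}{p}\,,\qquad B^1_{\infty,\infty}(\pa E)\,.
$$
If $\psi_0$ is smooth and small in $C^1$, then $\pa E_t$ is a normal graph on $\pa E$ for every $t\geq0$.
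\end{cor}

\begin{proof}
The first statement follows from Lemma~\ref{zyg}, choosing first $R$ and then the norm of $\psi_0$ small. In the last case, $E_0$ is $(\eps,R)$--flat with $\omega=\nu_E\circ\pi_E$, where $\eps$ is as small as we like. For $t\leq c_0R^4$ we apply~\eqref{slab} at scale $t^{1/4}$, as in Step~2 of Proposition~\ref{apriori}. It shows that $\nu(p,t)$ is within $C\eps$ of $\pm\nu_E(\pi_E(\varphi_0(p)))$. So $\pi_E\circ\varphi_t:M\to\pa E$ is a continuous family of local diffeomorphisms which starts from a diffeomorphism, and all of them are diffeomorphisms. Later times are covered by Theorem~\ref{main}.
\end{proof}

In particular, Theorems~5.1 and~6.1 of~\cite{DFM} hold with no condition on the quantity~\eqref{oldenergy}.

\section{Sharpness of the hypotheses}

One may ask whether flatness can be dropped from~\eqref{hyp}, or whether a bound on the Lipschitz constant can replace its smallness. Both answers are negative.

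\begin{thm}\label{sharp}
{\rm(i)} Let $E\subseteq\T^n$ be any smooth set and $y_0\in\pa E$. For all small $\lambda>0$ there are uniformly bi--Lipschitz diffeomorphisms $\Phi_\lambda$ of $\T^n$, equal to the identity outside $B_{C\lambda}(y_0)$ and with $|D^k(\Phi_\lambda-\mathrm{Id})|\leq C_k\lambda^{1-k}$ for every $k\geq0$, such that $\vol(\Phi_\lambda(E))=\vol(E)$ and the flow of $\pa\Phi_\lambda(E)$ intersects itself by time $\lambda^4$.

{\rm(ii)} Let $\T^n=\R^n/\mathbb Z^n$. There are $\ell,C>0$ such that, for $\lambda=1/(2j)$ and all large integers $j$, the flow of
$$
E^\lambda=\big\{-1/2\leq x_n\leq\lambda\ell\cos(\pi x_1/\lambda)\big\}
$$
does not remain smooth and embedded up to time $C\lambda^4$.
\end{thm}

In (i), the embeddings $\Phi_\lambda|_{\pa E}$ converge to the inclusion in $W^{s,p}(\pa E)$ for all $s<1+(n-1)/p$, and the areas converge as well. In (ii), $E^\lambda$ is a normal graph on the strictly stable lamella $\{-1/2\leq x_n\leq0\}$ and has the same volumes. The graph has Lipschitz constant $\pi\ell$ and tends to zero in $C^{0,\alpha}$ for every $\alpha<1$.

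\begin{proof}[Proof of part {\rm(i)}]
We localize the self--intersection mechanism of~\cite{GI,MS}.

\step{1}{A uniform existence time}
Fix a small dimensional $\eta>0$, and let $|\BB|_8\leq\eta/2$ on an initial hypersurface. As long as $t\leq1$ and $|\BB|_3\leq\eta$, the local graphs of Lemma~\ref{local}, with $A=2$, are bounded in $C^9(D_1)$ by Lemma~\ref{reg}. Hence $|\BB|_7\leq C$, so $|\BB|_3$ is uniformly Lipschitz in time, and $|u_{tt}|\leq C_0$ on $D_1$. By~\eqref{shi}, the solution can be continued while these bounds hold. So there is a dimensional $t_*\in(0,1]$ such that the immersed flow exists and satisfies them on $[0,t_*]$.

\step{2}{The model}
Let $W=\{x_n\leq0\}$. Pull a finger out of $W$, away from the origin, and bend it so that its tip faces the origin from above, at height $\kappa$. In this way we obtain diffeomorphisms $\Phi^\kappa$ of $\R^n$, for small $\kappa>0$, supported in a fixed ball and with these properties:
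\begin{itemize}
\item as $\kappa\to0$, the maps $\Phi^\kappa|_{\pa W}$ converge smoothly to an immersion;
\item $\Phi^\kappa(W)$ coincides with $W$ near the origin, and with $\{x_n\geq\kappa+b|x'|^4\}$ near $\kappa e_n$, where $b>0$ is fixed.
\end{itemize}
Let $\Theta_a$, $|a|\leq1$, be a smooth family of diffeomorphisms supported in a second ball, disjoint from the first. We choose it so that $\Theta_1$ adds to $W$, and $\Theta_{-1}$ removes from it, more than the volume of the first ball. After one dilation of the whole construction, $|\BB|_8\leq\eta/4$ on $\Theta_a\Phi^\kappa(\pa W)$ for all $a$ and $\kappa$.

By~\eqref{graph}, the tip has vertical velocity $-\Delta^2(b|x'|^4)=-q$ at $x'=0$, where $q=8b(n^2-1)$. We set $t_1=\min\{t_*,q/(2C_0)\}$ and fix $\kappa<\min\{qt_1/2,\eta/2\}$.

\step{3}{Conclusion}
Take coordinates with $y_0=0$ and $\nu_E(y_0)=e_n$, so that $\lambda^{-1}E\to W$ locally smoothly as $\lambda\to0$. We define $\Phi_\lambda(y)=\lambda\Theta_a\Phi^\kappa(y/\lambda)$ near $y_0$. For small $\lambda$, the intermediate value theorem gives $a=a(\lambda)$ such that $\vol(\Phi_\lambda(E))=\vol(E)$. The boundary of $\lambda^{-1}\Phi_\lambda(E)$ has $|\BB|_8\leq\eta/2$, so Step~1 applies to it.

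Let $u^+$ and $u^-$ be the local graphs which describe the tip and the base, and $z=u^+-u^-$. As $\lambda\to0$, we have $z(0,0)\to\kappa$ and $z_t(0,0)\to-q$. Thus, for small $\lambda$,
$$
z(0,0)>0\,,\qquad z(0,t_1)\leq\kappa-qt_1+C_0t_1^2+o(1)<0\,.
$$
The two graphs therefore meet before time $t_1\leq1$. They are images of disjoint parts of $M$, because $\langle\nu,e_n\rangle$ is negative on the first and positive on the second. Scaling back, we get the claim.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We compare the dissipation of length with the cost of moving mass, in the spirit of the coarsening estimates of Kohn and Otto~\cite{KO}.

By uniqueness, the upper boundary remains the product of a plane curve with $\T^{n-2}$. After dilating by $1/\lambda$, the curve starts from $z=\ell\cos\pi x$ and stays symmetric about the lines $x=0$ and $x=1$. Let $\Gamma_t$ be the evolution of the arc $0\leq x\leq1$, with arclength $s$, curvature $k$ and length $L(t)$. Its endpoints stay on the two lines, where the tangent is $(1,0)$ and $k_s=0$. Suppose that the flow is smooth and embedded. Then $\Gamma_t$ lies in the strip $0\leq x\leq1$, since an interior point on one of the two lines would coincide with its mirror image. For $\ell\geq1$ we have
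$$
L(0)\leq3\ell\,,\qquad L'=-\mathcal D\,,\qquad\text{where }\mathcal D=\int_{\Gamma_t}k_s^2\,ds\,.
$$

\step{1}{A long arc in the strip shortens at a definite rate}
We claim that $\mathcal D\geq c$, an absolute positive constant, whenever $L\geq10$. Let $k_0$ be the curvature at $s=0$. The tangent angle differs from $k_0s$ by at most $s^{3/2}\mathcal D^{1/2}$, hence
$$
\Big|x(s)-\frac{\sin k_0s}{k_0}\Big|\leq s^{5/2}\mathcal D^{1/2}\,,
$$
where the fraction means $s$ if $k_0=0$. If $|k_0|\geq1/2$, we take $s=3\pi/(2|k_0|)<10$. The fraction equals $-2s/(3\pi)$, so $x(s)\geq0$ gives $\mathcal D^{1/2}\geq2s^{-3/2}/(3\pi)$. If $|k_0|<1/2$, we take $s=2$. The fraction is at least $2\sin1>3/2$, so $x(2)\leq1$ gives $\mathcal D^{1/2}\geq2^{-7/2}$. The claim follows.

Thus, if the flow is smooth and embedded up to time $3\ell/c$, there is $t_1\leq3\ell/c$ with $L(t_1)\leq10$.

\step{2}{The mass cannot move that fast}
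Let $I_i(t)=\int_{\Gamma_t}z^i\,dx$, for $i=1,2$. The normal velocity is $\HH_{ss}$, with $|\HH_s|=|k_s|$, so $I_i'=i\int_{\Gamma_t}z^{i-1}\HH_{ss}\,ds$. Integrating by parts, we find $I_1\equiv I_1(0)=0$ and $|I_2'|\leq2(L\mathcal D)^{1/2}$. Since $\int_0^{t_1}\mathcal D\,dt\leq3\ell$, it follows that
$$
|I_2(t_1)-I_2(0)|\leq6\ell\,t_1^{1/2}\leq C\ell^{3/2}\,.
$$
We have $I_2(0)=\ell^2/2$. At time $t_1$, the length is at most $10$, while $\int dx=1$ and $\int z\,dx=0$. So the height $z_0$ of an endpoint satisfies $|z_0|=|\int(z-z_0)\,dx|\leq100$, and $|I_2(t_1)|$ is bounded by an absolute constant. This is a contradiction if $\ell$ is large. Scaling back, we get the claim.
\end{proof}

\begin{remark}
In both examples the flow of sets of Definition~\ref{defflow} ceases to exist. We do not claim that the immersed solution develops a curvature singularity. Moreover, the boundaries in (i) are not normal graphs. For normal graphs, (ii) shows that Corollary~\ref{norms} is sharp in the H\"older scale, but we have not proved that it fails for every Sobolev exponent $s<1+(n-1)/p$.
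\end{remark}

\end{document}
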